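\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}
\newtheorem{propos}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\def\ep{\varepsilon}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cB{\mathcal{B}}
\def\tp{\tilde p}
\def\ts{\tilde s}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An amplitude gap for patterns driven by cross--diffusion\\ in large 2D domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Shigesada--Kawasaki--Teramoto competition system near its Turing threshold $b^c$, on a rectangle with shorter side $L$ and area at most polynomial in $L$. Under one explicit generic condition on the coefficients, we prove that there are constants $\delta,C>0$, independent of the rectangle, such that every steady state with amplitude in $(C/L,\delta]$ is unstable. For $C/L^2<b-b^c\le\delta$, every steady state with amplitude at most $\delta$ is unstable. Nothing is assumed about the shape of the pattern, or about the number, multiplicity and resonances of the unstable modes. Hence the rolls, squares and mixed modes of weakly nonlinear theory can be stable only in a window that closes as the domain grows. In large domains, stable patterns beyond this window have amplitude of order one.
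\end{abstract}

\section{Introduction}

This paper concerns the stable stationary patterns of the system
\begin{equation}\label{skt}
\begin{split}
\partial_t u&=\Delta\big(u(c_1+a_1u+bv)\big)+\Gamma u(\mu_1-\gamma_{11}u-\gamma_{12}v),\\
\partial_t v&=\Delta\big(v(c_2+a_2v+b_2u)\big)+\Gamma v(\mu_2-\gamma_{21}u-\gamma_{22}v),
\end{split}
\end{equation}
on $\Omega=[0,L_x]\times[0,L_y]$, with zero flux through $\partial\Omega$. The unknowns are the densities of two competitors. The diffusion rates $c_i$ and the kinetic constants $\Gamma,\mu_i,\gamma_{ij}$ are positive. The self-diffusion rates $a_i$ and the cross-diffusion rates $b,b_2$ are nonnegative. We put $L=\min(L_x,L_y)$.

The model was introduced in \cite{SKT} to describe segregation. Gambino, Lombardo and Sammartino \cite{GLS} analyzed the Turing bifurcation that occurs on a rectangle as $b$ crosses a value $b^c$. They assumed that one eigenvalue, of multiplicity one or two, is unstable, and they formally derived amplitude equations that predict rolls, squares, mixed modes and hexagons. They also observed, very close to threshold, a cross-roll instability that ends in a pattern of amplitude $O(1)$. They noted that their equations do not account for this amplitude.

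Later work on \eqref{skt} includes numerical continuation \cite{BKS}, a further study of the Landau coefficient and of Hopf points \cite{Sor}, a phenotype-structured extension \cite{CGL}, and computer-assisted proofs of bifurcation points in one and two dimensions \cite{BSW}.

The destabilizing role of quadratic terms in planar pattern formation is classical. On a hexagonal lattice, a nonzero quadratic coefficient makes the primary branches unstable at onset; see Sattinger \cite{Sat} and the general theorem of Ihrig and Golubitsky \cite{IG}. Superlattices are treated in \cite{DSS,JS}, hexagonal transitions with two critical modes in \cite{Sen}, and stripes under quasi-hexagonal perturbations in \cite{YRS}. These are the results closest to ours. Each of them fixes a finite set of critical modes or a particular pattern. In a large rectangle the number of unstable modes is unbounded and the spectral gap tends to zero, so a center manifold reduction gives no information that is uniform in $\Omega$. Moreover, the rectangle need not admit any exact resonance, and steady states may contain defects, boundary layers or localized patches.

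Our aim is a result that covers all steady states in a neighborhood of the threshold whose size does not depend on $\Omega$. Let $w$ be the deviation of a steady state from the coexistence equilibrium. Under the generic condition \eqref{nondeg}, and if $|\Omega|$ is at most a fixed power of $L$, we prove that
\[
w \text{ stable},\quad \|w\|_\infty\le\delta,\quad |b-b^c|\le\delta
\qquad\Longrightarrow\qquad
\|w\|_\infty\le \frac CL,\quad b-b^c\le \frac C{L^2}.
\]
The precise statement is Theorem \ref{main}. It needs none of the hypotheses of \cite{GLS} on the unstable modes, and it bounds the range in which the small patterns found there can be stable. It also shows that, in large domains, amplitudes of order one just above threshold are the only possibility for a stable pattern. We know of no earlier result of this kind, even for the Swift--Hohenberg equation.

Section \ref{sec2} recalls the linear theory and computes the quadratic coefficient. The proof occupies Section \ref{sec3} and has two parts. First we show that, wherever $w$ is not extremely small, approximate resonances give the symmetric part of the linearization a positive direction. Since \eqref{skt} is not a gradient system, this does not yet imply instability. The second part passes from the symmetric part to the true spectrum, uniformly in the size of $\Omega$.

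\section{The Turing threshold}\label{sec2}

In Subsection \ref{sec21} we recall the threshold found in \cite{GLS} and state our nondegeneracy condition. In Subsection \ref{sec22} we choose coordinates adapted to the band of critical modes.

\subsection{The threshold and the quadratic coefficient}\label{sec21}

We assume that the kinetics has an equilibrium $(u_0,v_0)$ with
\begin{equation}\label{weak}
u_0,v_0>0,\qquad \gamma_{11}\gamma_{22}>\gamma_{12}\gamma_{21},\qquad \gamma_{21}u_0>\gamma_{22}v_0 .
\end{equation}
This is the regime of \cite{GLS} in which $b$ is destabilizing. It implies $\gamma_{11}u_0>\gamma_{12}v_0$. Put $d_1=c_1+a_1u_0+bv_0$, $d_2=c_2+a_2v_0+b_2u_0$ and $M(\lambda)=\lambda D+G$, where
\[
D=\begin{pmatrix}d_1+a_1u_0&bu_0\\ b_2v_0&d_2+a_2v_0\end{pmatrix},\qquad
G=\Gamma\begin{pmatrix}\gamma_{11}u_0&\gamma_{12}u_0\\ \gamma_{21}v_0&\gamma_{22}v_0\end{pmatrix}.
\]
Both matrices have positive trace and determinant. Let
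\[
Q_D(y,z)=\begin{pmatrix}2a_1y_1z_1+b(y_1z_2+y_2z_1)\\ 2a_2y_2z_2+b_2(y_1z_2+y_2z_1)\end{pmatrix},
\]
and define $Q_G$ by replacing $(a_1,b,b_2,a_2)$ with $\Gamma(\gamma_{11},\gamma_{12},\gamma_{21},\gamma_{22})$. Let $\Lambda=-\Delta$ with its Neumann domain $H^2_N$, and set
\[
N_\lambda=-\lambda Q_D-Q_G,\qquad \cN(y,z)=-\Lambda Q_D(y,z)-Q_G(y,z).
\]
A small steady state $w=(u-u_0,v-v_0)$ and the linearization $\cL$ at $w$ satisfy
\begin{equation}\label{steady}
M(\Lambda)w=\tfrac12\cN(w,w),\qquad \cL z=-M(\Lambda)z+\cN(w,z).
\end{equation}
We call a steady state \emph{stable} if its linearization has no eigenvalue with positive real part, and \emph{unstable} otherwise. Neutral eigenvalues are thus allowed in a stable state.

The coefficients of the quadratic polynomial $\det M(\lambda)$ are affine in $b$ and positive at $b=0$. The coefficient of $\lambda$ has slope $\Gamma v_0(\gamma_{22}v_0-\gamma_{21}u_0)<0$. Hence, as in \cite{GLS}, there is a unique $b^c>0$ at which
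\[
\det M(\lambda)=\det D\,(\lambda-k_c^2)^2\qquad\text{for some } k_c>0.
\]
It depends analytically on the other parameters. Also $\partial_b\det M(k_c^2)<0$, because $\det M(k_c^2)$ is affine in $b$ and positive at $b=0$.

At threshold, write $M_{ij}$ for the entries of $M(k_c^2)$. This matrix has right null vector $y=(M_{12},-M_{11})$ and left null vector $y^*=(M_{21},-M_{11})$. The equation $M(k_c^2)y=0$ gives
\[
N_{k_c^2}(y,y)=2k_c^2\,\big(d_1y_1^2/u_0,\ d_2y_2^2/v_0\big).
\]
Since $M_{12}M_{21}=M_{11}M_{22}$, the quadratic coefficient $y^*\cdot N_{k_c^2}(y,y)$ is nonzero exactly when
\begin{equation}\label{nondeg}
d_1v_0\,M_{12}M_{22}\ \neq\ d_2u_0\,M_{11}^2\qquad\text{at } b=b^c .
\end{equation}

For example, take $a_1=a_2=b_2=0$, $\gamma_{11}=15$, $\gamma_{21}=12$ and $c_1=c_2=\Gamma=u_0=v_0=\gamma_{12}=\gamma_{22}=1$. Then $b^c=2$, $k_c=1$, and \eqref{nondeg} reads $18\ne324$. With $u_0,v_0$ as parameters in place of $\mu_1,\mu_2$, the set \eqref{weak} is connected. By analyticity, \eqref{nondeg} therefore fails only on a closed null subset. For the values printed in \cite{GLS} for the hexagon and cross-roll experiments, the two sides are about $800$ and $280$.

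\subsection{The critical band}\label{sec22}

Let $b$ be close to $b^c$. For $\lambda\ge0$ the off-diagonal entries of $M(\lambda)$ are positive. Thus $\Sigma^{-1}M\Sigma$ is symmetric for $\Sigma(\lambda)=\diag\big(1,\sqrt{M_{21}(\lambda)/M_{12}(\lambda)}\big)$, and $-M(\lambda)$ has simple real eigenvalues $\sigma_1(\lambda)>\sigma_2(\lambda)$. Both are comparable to $-\lambda$ for large $\lambda$, and $\sigma_2$ is negative and bounded away from zero.

The function $\sigma_1$ attains its maximum $\sigma$ at a single point near $k_c^2$, and this maximum is nondegenerate. Since $\partial_b\det M(k_c^2)<0$, the ratio $\sigma/(b-b^c)$ lies between two positive constants. We rescale lengths, by a factor close to $k_c$, so that the maximum is at $\lambda=1$. We write $\ell$ both for $\lambda-1$ and for $\Lambda-1$.

Let $O(\lambda)$ be a smooth orthogonal matrix that diagonalizes $\Sigma^{-1}M\Sigma$. Let $\omega(\lambda)$ be a smooth positive function, equal to $1$ at $\lambda=1$ and for large $\lambda$. Put $P=\omega(1+\lambda)^{3/4}\Sigma O$. Then, also when $b_2=0$,
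\begin{equation}\label{P}
-P^{-1}MP=\diag(\sigma_1,\sigma_2),\qquad |P|\le C(1+\lambda)^{3/4},\qquad |P^{-1}|\le C(1+\lambda)^{-1/4}.
\end{equation}
Let $\rho(\lambda)$ be the first column of $P$ and $\psi(\lambda)$ the first row of $P^{-1}$. We abbreviate $\rho=\rho(1)$ and $\psi=\psi(1)$, and define
\[
q(\lambda,\lambda')=\psi(\lambda)\cdot N_\lambda(\rho,\rho(\lambda')),\qquad q=q(1,1).
\]
By \eqref{nondeg}, $|q|$ is bounded away from zero. The factor $\omega$ contributes $-2q\,\omega'(1)$ to $(\partial_\lambda-\partial_{\lambda'})q(1,1)$. We can therefore choose $\omega$, with bounds uniform in $b$, so that
\begin{equation}\label{gauge}
\partial_\lambda q(1,1)=\partial_{\lambda'}q(1,1).
\end{equation}

Finally, write $w=P(1)(p,s)^T$, so that $p$ is the critical component and $s$ the damped one. Because $\sigma_1'(1)=0$,
\begin{equation}\label{block}
P(1)^{-1}M(\lambda)P(1)=\begin{pmatrix}-\sigma&\alpha\ell\\ \beta\ell&\tau(\lambda)\end{pmatrix},
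\qquad -\alpha\beta=\det D ,
\end{equation}
where $\tau(\lambda)=\tr M(\lambda)+\sigma$ is comparable to $1+\lambda$. It follows that
\begin{equation}\label{a0}
\det M=\ell^2\det D-\sigma\tau,\qquad
\sigma_1=\sigma-a_0\ell^2+O(\ell^3),\qquad a_0=\frac{\det D}{\tau(1)+\sigma}.
\end{equation}

\section{Nonlinear analysis in large domains}\label{sec3}

Throughout this section $w$ is a classical steady state with $\|w\|_\infty\le\delta$, and $|b-b^c|\le\delta$. The number $\delta$ is small and $L$ is large. The signs $\lesssim$ and $\asymp$ hide constants independent of $w$, $b$, $\delta$, $\Omega$ and of the radii used below. Plain norms are $L^2$ norms or operator norms, $S_j$ denotes a Schatten class, and $\sigma_\pm=\max(\pm\sigma,0)$.

For $x\in\Omega$ let $B(x,r)=\Omega\cap(x+[-r,r]^2)$. A \emph{test function} is a real function on $\Omega$ whose extension to $\mathbb R^2$ by even reflections is smooth. All cutoffs will be test functions. A cutoff at scale $r$ is a product of two one-dimensional cutoffs, constant near the endpoints, with $j$-th derivatives $O(r^{-j})$.

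We shall use three standard estimates. First, $z=Dw+\frac12Q_D(w,w)$ is a smooth change of variables near $0$. After reflection, $z$ solves $\Delta z=f(z)$ on $\mathbb R^2$, with $f$ smooth and $f(0)=0$. By interior regularity the components of $w$ are test functions, and
\begin{equation}\label{reg}
|\nabla^jw(x)|\le C_j\|w\|_{L^2(B(x,1))},\qquad j\ge0 .
\end{equation}

Second,
\begin{equation}\label{ST}
\|\phi\|_{L^6}^2\lesssim r\|\ell\phi\|^2+r^{-1}\|\phi\|^2,\qquad \phi\in H^2_N,\quad 1\le r\le L .
\end{equation}
Indeed, the Tomas--Stein theorem \cite[Ch.~IX]{Stein} states that $f\mapsto\int_{S^1}e^{ik\cdot x}f(k)\,dk$ is bounded from $L^2(S^1)$ to $L^6(\mathbb R^2)$. On $\mathbb R^2$, apply it on each circle $|k|=t\in[\frac12,2]$, and use the Cauchy--Schwarz inequality in $t$ with weight $r(t^2-1)^2+r^{-1}$. Sobolev's inequality handles the other frequencies. To pass to $\Omega$, reflect $\phi$ and cut it off at distance $r$ from $\Omega$.

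Third, call a scalar or matrix function $g(\lambda)$ \emph{admissible} if $|g(\lambda)|\lesssim(1+\lambda)^{-1/4}$. For such $g$ and any function $h$ on $\Omega$,
\begin{equation}\label{KSS}
\|h\,g(\Lambda)\|_{S_6}\lesssim\|h\|_{L^6}.
\end{equation}
This follows by interpolation between $S_2$ and the operator norm, as in \cite[Ch.~4]{Simon}. One uses that the normalized eigenfunctions of $\Lambda$ are bounded by $2|\Omega|^{-1/2}$, and that its eigenvalues satisfy $\sum(1+\lambda_j)^{-3/2}\lesssim|\Omega|$.

\subsection{The linearization and its symmetric part}\label{sec31}

We replace $\cL$ by a bounded operator. Let $\mathcal R_0=(1+M(\Lambda))^{-1}$ and $Vz=\mathcal R_0\cN(w,z)$. The operator $V$ has norm $O(\delta)$ on $L^2$ and, by \eqref{reg}, on $H_N^2$. Hence $(1-\cL)^{-1}=(1-V)^{-1}\mathcal R_0$. With $P=P(\Lambda)$, put
\[
T=P^{-1}(1-\cL)^{-1}P-1=T_0+T_1+T_2,
\]
where
\[
T_0=\diag\Big(\frac{\sigma_j(\Lambda)}{1-\sigma_j(\Lambda)}\Big),\qquad
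T_1=P^{-1}V\mathcal R_0P,\qquad T_2=P^{-1}V(1-V)^{-1}V\mathcal R_0P .
\]
Below, $\cB$ stands for any operator of norm $\lesssim1$. By \eqref{P}, $T_1$ and $T_2$ are finite sums
\begin{equation}\label{struct}
T_1=\sum g(\Lambda)\,w_i\,\tilde g(\Lambda),\qquad T_2=\sum g(\Lambda)\,w_i\,\cB\,w_j\,\tilde g(\Lambda),
\end{equation}
with $g,\tilde g$ real, smooth and admissible. In particular $\|T\|\lesssim1$ and $\|T+1\|_{S_6}^6\lesssim|\Omega|$.

The operators $P^{-1}$ and $(1-\cL)^{-1}P$ are bounded, so $T+1$ and $(1-\cL)^{-1}$ have the same nonzero eigenvalues. Therefore
\begin{equation}\label{specT}
w\text{ stable}\quad\Longrightarrow\quad \operatorname{spec}T\subset\{\re z\le0\}.
\end{equation}
Write $T=K+iW$, with $K=\re T$ and $W=\im T$ self-adjoint. Let $n(t)$ be the number of eigenvalues of $K$ in $[t,\infty)$. Then $K\le C\delta$ and $n(0)\lesssim|\Omega|$.

The operator $K$ is nonlocal, so we bound it from below by a local form. Let $\phi$ be a test function, and put $f=(\phi,0)$, $z=\mathcal R_0Pf$ and $y=(P^{-1}\mathcal R_0)^*f$. Each of
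\[
z-\rho\phi,\qquad y-\psi\phi,\qquad \Lambda y-\psi\phi
\]
has norm $\lesssim\xi:=\|\ell\phi\|+|\sigma|\|\phi\|$. Since $\psi\cdot N_1(w,\rho)=qp+O(|s|)$,
\begin{align*}
\langle T_1f,f\rangle&=-\langle Q_D(w,z),\Lambda y\rangle-\langle Q_G(w,z),y\rangle\\
&=q\int p\phi^2+O\Big(\int|s|\phi^2+\xi\|w\phi\|+\delta\xi^2\Big).
\end{align*}
In the same way, $|\langle T_2f,f\rangle|\lesssim(\|w\phi\|+\delta\xi)^2$. Moreover,
\[
\frac{\sigma_1}{1-\sigma_1}\ge\sigma_1\ge\sigma-\tfrac98a_0\ell^2-C\ell^4 .
\]
Young's inequality now gives, for a fixed $C_1$ and small $\delta$,
\begin{equation}\label{form}
\begin{split}
\langle Kf,f\rangle\ge\cE(\phi):={}&\sigma\|\phi\|^2+q\int p\phi^2-\tfrac54a_0\|\ell\phi\|^2\\
&-C_1\Big(\|\ell^2\phi\|^2+\|w\phi\|^2+\int|s|\phi^2+\sigma^2\|\phi\|^2\Big).
\end{split}
\end{equation}
The quadratic form $\cE$ is additive on test functions with disjoint supports.

\subsection{Concentration near the critical circle}\label{sec32}

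Fix $x\in\Omega$ and $r\le L/100$, and put
\[
m=\int_{B(x,4r)}|w|^2,\qquad \eta=\frac{\sqrt m}r,\qquad \ep=\delta+\frac1r .
\]
We suppose that $\ep$ is small, that $rm\le\ep^{-1/8}$ (so that $m\le1$), and that
\begin{equation}\label{H}
\cE(\phi)\le r^{-2}\|\phi\|^2\quad\text{for all test functions supported in }B(x,2r).
\end{equation}
We shall show that, near $x$, the frequencies of $w$ concentrate within $O(1/r)$ of the unit circle. The idea is the classical one of testing the linearization with the solution itself, which counts the quadratic term twice.

Let $\chi$ be a cutoff equal to $1$ on $B(x,r)$ and supported in $B(x,2r)$. Set
\[
\tp=\chi p,\qquad \ts=\chi s,\qquad \Phi=\chi^2p,\qquad X=\|\ell\tp\|,\qquad Y=\|\chi|w|^2\| .
\]
By \eqref{reg}, the square of any fixed derivative of $w_iw_j$ at a point $y$ is $\lesssim\int_{B(y,1)}|w|^4$. The cutoff varies by $O(1/r)$ on $B(y,1)$. Thus \eqref{steady} gives
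\[
\|M(\Lambda)(\chi w)\|_{H^2}\lesssim Y+\eta .
\]
The second row of \eqref{block} then yields
\begin{equation}\label{slave}
\|\ts+\beta\tau(\Lambda)^{-1}\ell\tp\|_{H^2}\lesssim Y+\eta,\qquad \|\ts\|_{H^2}\lesssim X+Y+\eta .
\end{equation}
Applying the adjugate of $M(\Lambda)$ and using \eqref{a0}, we also get
\begin{equation}\label{l2}
\|\ell^2\tp\|\lesssim Y+\eta+|\sigma|(\|\tp\|+X).
\end{equation}

We first bound $Y$. Let $\chi'$ be a cutoff equal to $1$ on $B(x,2r)$ and supported in $B(x,3r)$. The argument for \eqref{l2}, with $|w|+|\sigma|\lesssim\delta$, gives $\|\ell^2(\chi'w)\|\lesssim\ep\sqrt m$. Hence $\|\ell(\chi'w)\|^2\lesssim\ep m$. By \eqref{ST} with radius $\ep^{-1/2}$, we have $\|\chi'w\|_{L^6}^2\lesssim\ep^{1/2}m$, and so
\[
\|\chi'w\|_{L^3}^2\le\|\chi'w\|\,\|\chi'w\|_{L^6}\lesssim\ep^{1/4}m.
\]
H\"older's inequality and \eqref{ST} with radius $r$ now give $\|w\tp\|^2\lesssim\ep^{1/4}rm\,(X^2+\eta^2)$. Since $Y\lesssim\|w\tp\|+\delta\|\ts\|$, it follows from \eqref{slave} that
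\begin{equation}\label{Y}
Y^2\lesssim\ep^{1/8}(X^2+\eta^2).
\end{equation}

Next we multiply the equation $-\sigma p+\alpha\ell s=\frac12\psi\cdot\cN(w,w)$ by $\Phi$ and integrate. We use \eqref{slave} and the relations
\begin{gather*}
\ell\Phi=\chi\,(\ell\tp-2\nabla\chi\cdot\nabla p-p\Delta\chi)-2|\nabla\chi|^2p,\\
\cN=N_1-\ell Q_D,\qquad \psi\cdot N_1(w,w)=qp^2+O(|w||s|).
\end{gather*}
The result is
\[
\det D\,\langle\tau(\Lambda)^{-1}\ell\tp,\ell\tp\rangle-\sigma\|\tp\|^2
=\frac q2\int p\tp^2+O\big((X+Y+\eta)(Y+\eta)\big).
\]
By \eqref{a0}, the first term is at least $\frac78a_0X^2-C\|\ell^2\tp\|^2$. We bound $q\int p\tp^2$ from above by \eqref{H} with $\phi=\tp$. Since $\frac78-\frac12\cdot\frac54=\frac14$, we obtain from \eqref{slave} and \eqref{l2}
\[
\frac{a_0}4X^2-\frac\sigma2\|\tp\|^2\le C(X+Y+\eta)(Y+\eta)+C\sigma^2(\|\tp\|^2+X^2).
\]
By \eqref{Y}, the terms in $X$ on the right can be absorbed. Therefore
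\begin{equation}\label{pre}
X^2+\|\ell\Phi\|^2+\|\ts\|_{H^2}^2+\sigma_-\|\tp\|^2\lesssim(r^{-2}+\sigma_+)\,m .
\end{equation}

It remains to bound $\sigma_+$. The rectangle $B(x,3r)$ has sides $l_1,l_2\in[3r,6r]$. Place the origin at one of its corners and set
\[
e_k(y)=\cos(k_1y_1)\cos(k_2y_2),\qquad \Phi_k=\int\Phi e_k,\qquad k\in\frac\pi{l_1}\mathbb Z\times\frac\pi{l_2}\mathbb Z .
\]
The products $\chi e_k$ are test functions, also when the rectangle touches $\partial\Omega$. Integration by parts gives
\begin{equation}\label{coef}
\big||k|^2-1\big|\,|\Phi_k|\lesssim r\|\ell\Phi\| .
\end{equation}
Suppose that $\sigma>0$, and take $k$ within $O(1/r)$ of $(1,1)/\sqrt2$. The frequencies of $e_k^2$ have lengths close to $0$, $\sqrt2$ and $2$. Hence \eqref{H} with $\phi=\chi e_k$ gives
\[
\sigma r^2\lesssim1+r\|\ell\Phi\|+r\|\ts\|\lesssim1+(1+\sigma r^2)^{1/2}.
\]
Together with \eqref{pre}, this proves
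\begin{equation}\label{conc}
\sigma_+\lesssim r^{-2},\qquad \|\ell\tp\|^2+\|\ell\Phi\|^2+\|\ts\|_{H^2}^2+\sigma_-\|\tp\|^2\lesssim r^{-2}m .
\end{equation}

\subsection{Approximate resonances}\label{sec33}

We keep the assumptions of Subsection \ref{sec32}. Let $\Theta$ be large and $r\ge\Theta^4$. We claim that
\begin{equation}\label{step}
\int_{B(x,r)}|w|^2\le C_2\Big(\frac{\Theta^{13}}r+\frac m{\Theta^2}\Big),
\end{equation}
with $C_2$ independent of $\Theta$. By \eqref{conc}, it is enough to prove this bound for $\|\Phi\|^2$. If $\sigma_-\ge\Theta^2r^{-2}$, it follows at once from \eqref{conc}. So we may assume $|\sigma|\lesssim\Theta^2r^{-2}$.

Let $k$ be a lattice point with $||k|-1|\le\Theta/r$, and let $\theta$ be its polar angle. We complete $k$ to an almost equilateral triad:
\[
k'=\tfrac12k+\tfrac{\sqrt3}2(-k_2,k_1)+(t,t),\qquad k''=k-k',\qquad 0\le t\le t_0:=\Theta^3/r .
\]
The shift $t$ serves to avoid resonances with mirror images of these vectors.

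The product $e_{k'}e_{k''}$ contains the term $\frac14e_k$. We call the frequencies of all other terms of $e_{k'}e_{k''}$, $e_{k'}^2$ and $e_{k''}^2$ \emph{secondary}. Among them, $0$, $2k'$, $2k''$ and $k'-k''$ stay away from the unit circle. The remaining six are
\[
(2k_1',0),\ \ (0,2k_2'),\ \ (2k_1'',0),\ \ (0,2k_2''),\ \ (k_1'-k_1'',k_2),\ \ (k_1,k_2'-k_2'').
\]
At $t=0$ their lengths are, in some order, $2|k||\cos(\theta-j\pi/6)|$ for $j=0,\dots,5$. The equations $2|\cos(\theta-j\pi/6)|=1$ have only simple roots, and these lie in $\frac\pi6\mathbb Z$. Hence each length differs from $1$ by at least $c\dist(\theta,\frac\pi6\mathbb Z)-Ct_0$.

When one of the six lengths is close to $1$, its derivative in $t$ has modulus close to $2$ or $\sqrt3$. The set of $t$ for which it is within $t_0/20$ of $1$ therefore has measure at most $t_0/10$. Choose $t$ outside these six sets. Then move $k'$ to a nearest lattice point, keeping $k''=k-k'$. This changes all lengths by $O(1/r)$, which is much smaller than $t_0$. Every secondary frequency $j$ now satisfies
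\begin{equation}\label{secondary}
\big||j|-1\big|\gtrsim t_0+\dist(\theta,\tfrac\pi6\mathbb Z).
\end{equation}

Apply \eqref{H} to $\phi=\chi(e_{k'}\pm e_{k''})$. Since $|k'|$ and $|k''|$ are $1+O(t_0)$, we have $\|\ell\phi\|^2+\|\ell^2\phi\|^2\lesssim\Theta^6$. Also $|\sigma|\|\phi\|^2\lesssim\Theta^2$, $\|w\phi\|^2\lesssim1$ and $\int|s|\phi^2\lesssim r\|\ts\|\lesssim1$. Hence, for both signs,
\[
q\int\Phi\,(e_{k'}\pm e_{k''})^2\le C\Theta^6 .
\]
Because $|q|\gtrsim1$, this bounds $|\Phi_k|$ by a constant times $\Theta^6+\sum|\Phi_j|$, where $j$ runs over the secondary frequencies. By \eqref{coef}, \eqref{conc} and \eqref{secondary},
\[
|\Phi_k|\lesssim\Theta^6+\frac{\sqrt m}{t_0+\dist(\theta,\frac\pi6\mathbb Z)} .
\]
A sector of angle $t_0$ of the annulus $||k|-1|\le\Theta/r$ contains $O(\Theta rt_0)$ lattice points. Summing over the annulus, we get
\[
\sum|\Phi_k|^2\lesssim\Theta^{13}r+\frac{\Theta rm}{t_0}=\Theta^{13}r+\frac{r^2m}{\Theta^2}.
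\]
Parseval's identity reads $\|\Phi\|^2=(l_1l_2)^{-1}\sum|\Phi_k|^2$, with the sum over the whole lattice. The frequencies outside the annulus contribute at most $(r/\Theta)^2\|\ell\Phi\|^2\lesssim m/\Theta^2$. This proves \eqref{step}.

We now remove the smallness assumption on $rm$ by a stopping argument, similar to the doubling lemma of \cite{PQS}. Call a pair $(x,R)$ \emph{quiet} if $\cE(\phi)\le R^{-2}\|\phi\|^2$ for all test functions supported in $B(x,20R)$.

Fix $\Theta$ large, with $128C_2\Theta^{-2}\le\frac12$. Then fix $C_0>\max(4,2C_2\Theta^{13})$. Finally, take $\bar r\ge\Theta^4$ large and $\delta\le\bar r^{-3/2}$, so that for $r\ge\bar r$ the number $\ep$ is as small as required above and $128C_0\le\ep^{-1/8}$.

Let $(x,R)$ be quiet, with $\bar r\le R\le L/100$. Put $I(y,r)=r\int_{B(y,r)}|w|^2$, and suppose that $I(y,R)\ge C_0$ for some $y\in B(x,4R)$. Starting from $(y,R)$, replace $(y,r)$ by a pair $(y',r/2)$ with $y'\in B(y,4r)$ and $I(y',r/2)\ge C_0$, for as long as there is one. Since $I(y,r)\le4\delta^2r^3$, the process stops at a pair $(y,r)$ with $r\ge\bar r$ and $y\in B(x,12R)$.

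The box $B(y,4r)$ is covered by $64$ boxes $B(y',r/2)$ centered in it, so $r\int_{B(y,4r)}|w|^2\le128C_0$. Also \eqref{H} holds at $(y,r)$, because $(x,R)$ is quiet. Then \eqref{step} gives $C_0\le C_2\Theta^{13}+C_0/2$, a contradiction.

Hence $R\int_{B(x,4R)}|w|^2\le16C_0$, and \eqref{conc} applies at $(x,R)$. Combining it with \eqref{ST}, \eqref{reg} and Sobolev's inequality, we arrive at the following statement.

\begin{propos}\label{local}
Let $\bar r\le r\le L/100$ and let $(x,r)$ be quiet. Then \eqref{conc} holds, $m\lesssim r^{-1}$, and
\[
|w(x)|+\|w\|_{L^6(B(x,r))}\lesssim r^{-1},\qquad |s(x)|+\|s\|_{L^6(B(x,r))}\lesssim r^{-3/2}.
\]
\end{propos}

The points $x$ at which $(x,r)$ is not quiet are controlled by the spectrum of $K$. Take a maximal family of such points at mutual distance at least $41r$ in the maximum norm. They provide test functions with disjoint supports and $\cE(\phi)>r^{-2}\|\phi\|^2$. By \eqref{form} and the min-max principle, the family has at most $n(r^{-2})$ members. So there is a finite union of boxes $\Omega_r$ such that
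\begin{equation}\label{bad}
|\Omega_r|\lesssim r^2\,n(r^{-2}),\qquad (x,r)\text{ is quiet for every }x\in\Omega\setminus\Omega_r .
\end{equation}

\subsection{From the symmetric part to the spectrum}\label{sec34}

We want to show that stability forces $K\le CL^{-2}$. A bound on $\|W\|$ is not enough. A non-Hermitian perturbation can move the spectrum of a Hermitian matrix by its norm times the logarithm of the dimension \cite{Kahan}, and here the number of relevant modes grows with $|\Omega|$. We count eigenvalues instead.

\subsubsection{A counting inequality}

We use Matsaev's theorem \cite[Ch.~III]{GK} in the following form: for $1<j<\infty$, taking the strictly lower triangular part of a matrix is a bounded map in the $S_j$ norm, with a bound independent of the dimension.

Assume that $\operatorname{spec}T\subset\{\re z\le0\}$. Let $0<E\le1$ and $\kappa_2\ge6$. Define
\[
J=(E+|K-2E|)^{-1/2},\qquad \nu(X)=\sum_j\min\big(1,\mathsf s_j(X)\big)^{\kappa_2},
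\]
where $\mathsf s_j(X)$ are the singular values of a compact operator $X$. We shall bound the number of eigenvalues of $K$ in $[E,3E]$.

We first reduce to matrices. Compress $T$ to the span of the first vectors of an orthonormal eigenbasis of $K$. The compressions of the compact operator $T+1$ converge to it in norm. By upper semicontinuity of the spectrum, a large enough compression of $T$ has its spectrum in $\{\re z\le E/2\}$. It retains all positive eigenvalues of $K$, and it does not increase $\nu(JWJ)$. By Schur's theorem we may then take $T$ to be upper triangular.

Put $Z=2(K-2E)_+$ and $H=K-Z$, so that $H\le2E$ and $3E-H=J^{-2}$. Let $U$ be the upper triangular matrix with real diagonal and $\re U=Z$. Its diagonal is nonnegative and $\|\im U\|_{S_2}\le\|Z\|_{S_2}$. Thus
\[
T'=T-U=H+i(W-\im U)
\]
is upper triangular, and its diagonal entries have real part at most $E/2$.

Split $JWJ=X_1+X_2$ spectrally, where $X_1$ carries the eigenvalues of modulus at most $1$. Put $W_j=J^{-1}X_jJ^{-1}$. Both $\|X_1\|_{S_{\kappa_2}}^{\kappa_2}$ and the rank of $X_2$ are at most $\nu(JWJ)$. Since $\|X_2\|\lesssim E^{-1}$ and $\|J^{-1}\|\lesssim1$, we get $\|W_2\|_{S_2}^2\lesssim E^{-2}\nu(JWJ)$.

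Let $F(X)=E(3E-X)^{-1}$. This is a contraction whenever $\re X\le2E$. We have $F(H)=F(T')+F_1+F_2$, where
\begin{align*}
F_1&=F(H)-F(H+iW_1)=EJ\big(1-(1-iX_1)^{-1}\big)J,\\
F_2&=F(H+iW_1)-F(T').
\end{align*}
From $E\|J\|^2\le1$ and the resolvent identity,
\[
\|F_1\|_{S_{\kappa_2}}\le\|X_1\|_{S_{\kappa_2}},\qquad \|F_2\|_{S_2}\le E^{-1}\big(\|W_2\|_{S_2}+\|Z\|_{S_2}\big).
\]

For a matrix $X$, let $X^\flat$ be the Hermitian matrix that has the strictly lower triangular part of $X$ and the real part of its diagonal. Since $F(H)$ is Hermitian,
\[
F(H)=F(T')^\flat+F_1^\flat+F_2^\flat .
\]
The matrix $F(T')^\flat$ is diagonal, with entries at most $\frac25$. Each eigenvalue of $K$ in $[E,3E]$ gives an eigenvalue of $F(H)$ that is at least $\frac12$. By Weyl's inequalities, the number of these is at most the total number of eigenvalues of $F_1^\flat$ and $F_2^\flat$ above $\frac1{30}$. We estimate $F_1^\flat$ in $S_{\kappa_2}$ by Matsaev's theorem, and we use $\|F_2^\flat\|_{S_2}\le\sqrt2\|F_2\|_{S_2}$. This proves the next proposition.

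\begin{propos}\label{count}
If $w$ is stable, then
\[
n(E)-n(3E)\le C_*E^{-2}\tr\big[(K-2E)_+^2\big]+C(\kappa_2)\,E^{-4}\,\nu(JWJ),
\]
where $C_*$ is an absolute constant.
\end{propos}

\subsubsection{The choice of scale}

Assume now that $w$ is stable, that $|\Omega|\lesssim L^\kappa$ for a fixed $\kappa$, and that $K$ has a positive eigenvalue. Fix $\kappa_1\ge\max(1400,100\kappa)$ so large that
\begin{equation}\label{k1}
3^{-\kappa_1}+2^{3-\kappa_1}C_*\le\tfrac12,
\end{equation}
and put $\kappa_2=25(2\kappa_1+23)+6$. From here on, constants may depend on $\kappa_1$ and $\kappa_2$.

Choose $E>0$ to maximize $t^{\kappa_1}n(t)$ over $t>0$. Set $n_*=n(E)\ge1$ and $R=E^{-1/2}$. Then $R\gtrsim\delta^{-1/2}$ is large, and
\begin{equation}\label{pigeon}
n(t)\le(E/t)^{\kappa_1}n_*\qquad\text{for all }t>0 .
\end{equation}
We shall show that the assumption
\begin{equation}\label{absurd}
r_0:=R^{99/100}\le L/100
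\end{equation}
leads to a contradiction.

Let $r_j=2^jr_0$ for $0\le j\le j_*$, where $L/200<r_{j_*}\le L/100$. We partition $\Omega$ according to the first scale at which a point enters the sets \eqref{bad}. Put $Z_\sharp=\Omega_{r_0}$. For $j<j_*$ put $Z_j=\Omega_{r_{j+1}}\setminus\bigcup_{i\le j}\Omega_{r_i}$, and let $Z_{j_*}$ be the rest of $\Omega$. Then $(x,r_j)$ is quiet for $x\in Z_j$. By \eqref{bad} and \eqref{pigeon},
\begin{equation}\label{areas}
|Z_\sharp|\lesssim R^{2-\kappa_1/50}n_*\le R^{-26}n_*,\qquad |Z_j|\lesssim r_j^{2+2\kappa_1}n_* .
\end{equation}
For $j=j_*$ the last bound follows instead from $|\Omega|\lesssim L^\kappa$. Since $n_*\lesssim|\Omega|$, the set $Z_\sharp$ is not all of $\Omega$. Proposition \ref{local} therefore gives $\sigma_+\lesssim r_0^{-2}$.

Call a compact operator $X$ \emph{negligible} if $\nu(X)\lesssim R^{-10}n_*$. If $X$ is negligible, so are $X^*$, $\cB X$ and $X\cB$. The sum and the product of two negligible operators are negligible, because
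\[
\mathsf s_{2j-1}(X+X')\le\mathsf s_j(X)+\mathsf s_j(X'),\qquad \mathsf s_{2j-1}(XX')\le\mathsf s_j(X)\,\mathsf s_j(X').
\]

\subsubsection{The antisymmetric part}

We prove in two steps that $JWJ$ is negligible. We use $\|J\|\le R$ and $\|KJ\|\lesssim1$, and the diagonal multiplier
\[
A=\frac\sigma{1-\sigma}-T_0,\qquad A(\lambda)\asymp\diag\big(\min(\ell^2,1),\,1\big).
\]

\medskip\noindent
\emph{Step 1. If $g$ is admissible and $h$ is one of $w_1$, $w_2$, $R^{1/2}s$, then $h\,g(\Lambda)J$ is negligible.}

We have $|h|\lesssim R^{1/2}$. By \eqref{KSS} and \eqref{areas}, the sixth power of the $S_6$ norm of $R^2h1_{Z_\sharp}g(\Lambda)$ is $\lesssim R^{15-26}n_*$. Hence
\begin{equation}\label{high}
R^2h1_{Z_\sharp}g(\Lambda)\quad\text{is negligible.}
\end{equation}
On the other sets, Proposition \ref{local} gives
\begin{equation}\label{hj}
|h(x)|+\|h\|_{L^6(B(x,r_j))}\lesssim R^{1/200}r_j^{-1},\qquad x\in Z_j .
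\end{equation}

Let $\Pi$ be the spectral projection of $\Lambda$ on $|\lambda-1|\le R^{-1/4}$. On the range of $1-\Pi$ we have $-T_0\gtrsim R^{-1/2}$, because $\sigma_+\lesssim r_0^{-2}$. By \eqref{struct},
\begin{equation}\label{T0J}
T_0J=KJ-\sum\cB\,w_i\,\tilde g(\Lambda)J,
\end{equation}
where the sum is finite and the $\tilde g$ are admissible. Split each $w_i$ into its part on $Z_\sharp$ and the remaining part, which is $O(r_0^{-1})$. Inverting $T_0$ on the range of $1-\Pi$ and using \eqref{high}, we obtain
\[
J=\Pi J+J'+J'',\qquad \|J'\|\lesssim R^{1/2+1/100},\qquad J''\text{ negligible}.
\]
The function $h$ is bounded off $Z_\sharp$. So it remains to treat the sum of the operators
\[
Y_j=h1_{Z_j}g(\Lambda)(\Pi J+J').
\]

Tile $\Omega$ by rectangles $Q$ with sides comparable to $R^{1/4}$, and let $f=\Pi f$. Apply \eqref{ST} with radius $R^{1/4}$ to $f$ times a cutoff around each tile, and sum. This gives
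\[
\sum_Q\|f\|_{L^6(Q)}^2\lesssim R^{1/4}\|\ell f\|^2+R^{-1/4}\|f\|_{H^1}^2\lesssim R^{-1/4}\|f\|^2 .
\]
Interpolating with $L^2$, we get $\sum_Q\|f\|_{L^3(Q)}^2\lesssim R^{-1/8}\|f\|^2$. A tile that meets $Z_j$ lies in one of the boxes in \eqref{hj}. By H\"older's inequality,
\[
\|h1_{Z_j}\Pi\|\lesssim R^{1/200-1/16}r_j^{-1}.
\]
The term with $J'$ is estimated by the pointwise bound in \eqref{hj}. Since $R\le r_j^{100/99}$, we conclude that
\[
\|Y_j\|\lesssim R^{1+1/200-1/16}r_j^{-1}\le r_j^{-1/25}.
\]
By \eqref{KSS} and \eqref{areas}, we also have $\|Y_j\|_{S_6}^6\lesssim R^9|Z_j|\lesssim r_j^{2\kappa_1+12}n_*$. Our choice of $\kappa_2$ then gives
\[
\|Y_j\|_{S_{\kappa_2}}^{\kappa_2}\le\|Y_j\|^{\kappa_2-6}\|Y_j\|_{S_6}^6\lesssim r_j^{-11}n_* .
\]
We sum over $j$ by the triangle inequality in $S_{\kappa_2}$. The series is geometric and $r_0^{-11}\le R^{-10}$, so $\sum Y_j$ is negligible. This completes Step 1.

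\medskip\noindent
\emph{Step 2. The operator $JWJ$ is negligible.}

By \eqref{T0J} and Step 1, $T_0J$ is of the form $\cB$ plus a negligible operator. The same holds for $AJ$. For $\sigma\le0$ this is because the commuting multipliers satisfy $0\le A\le-T_0$. For $\sigma>0$ it is because $\sigma\|J\|\lesssim1$.

We have $W=\im T_1+\im T_2$. By \eqref{struct} and Step 1, $JT_2J$ is negligible.

To treat $T_1$, fix a compactly supported cutoff $\zeta_0(\lambda)$ equal to $1$ near $\lambda=1$, and put $\zeta_1=\ell\zeta_0$. Let $\pi_1=\diag(1,0)$. By Taylor's formula, each right factor of $T_1$ in \eqref{struct} can be written
\[
\tilde g=\big(\tilde g(1)\zeta_0+\tilde g'(1)\zeta_1\big)\pi_1+\hat g A,\qquad \hat g\text{ admissible}.
\]
The left factors have the transposed expansion. Each term of $JT_1J$ that contains $A$ has the form $(w_ig(\Lambda)J)^*\cB\,AJ$, or is the adjoint of such an operator. All these terms are negligible.

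The other terms of $T_1$ act on the first component only. They add up to
\[
\sum_{i,j\in\{0,1\}}\zeta_i(\Lambda)\,(c_{ij}\,p+c_{ij}'\,s)\,\zeta_j(\Lambda),
\]
with bounded real constants, where
\[
c_{ij}=\partial_\lambda^i\partial_{\lambda'}^j\,
\frac{q(\lambda,\lambda')}{(1-\sigma_1(\lambda))(1-\sigma_1(\lambda'))}\bigg|_{\lambda=\lambda'=1}.
\]
By \eqref{gauge} and $\sigma_1'(1)=0$, we have $c_{01}=c_{10}$. The antisymmetric part of the sum is thus a bounded multiple of $\zeta_0s\zeta_1-\zeta_1s\zeta_0$. Now
\[
J\pi_1\zeta_0\,s\,\zeta_1\pi_1J=(R^{1/2}s\,\zeta_0\pi_1J)^*\,(R^{-1/2}\zeta_1\pi_1J).
\]
The first factor is negligible by Step 1. Since $R^{-1/2}|\ell|\le R^{-1}+\ell^2$, the second factor equals $\cB(R^{-1}+A)J$, which is of the form $\cB$ plus a negligible operator. This completes Step 2.

\medskip
We can now reach the contradiction. By \eqref{pigeon}, $n(3E)\le3^{-\kappa_1}n_*$ and
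\[
\tr\big[(K-2E)_+^2\big]\le\int_{2E}^\infty2t\,n(t)\,dt\le2^{3-\kappa_1}E^2n_* .
\]
Proposition \ref{count}, \eqref{k1} and Step 2 give $n_*\le(\frac12+CR^{-2})n_*$. This is impossible for small $\delta$, so \eqref{absurd} is false.

It follows that $E\lesssim L^{-200/99}$. By \eqref{pigeon}, the largest eigenvalue of $K$ is at most
\[
E\,n_*^{1/\kappa_1}\lesssim L^{-200/99+1/100}.
\]
The exponent is less than $-2$. Therefore, for large $L$,
\begin{equation}\label{Kbound}
K\le L^{-2}.
\end{equation}
This bound is trivially true if $K$ has no positive eigenvalue.

\subsection{The amplitude gap}\label{sec35}

Let $w$ be stable, let $|\Omega|\lesssim L^\kappa$, and take $r=L/100$. By \eqref{form} and \eqref{Kbound}, every pair $(x,r)$ is quiet. Proposition \ref{local} gives $\|w\|_\infty\lesssim L^{-1}$ and $\sigma_+\lesssim L^{-2}$.

Next, sum the bound $m\lesssim r^{-1}$ and the estimate \eqref{conc} over a covering of $\Omega$ by boxes with bounded overlap. We find
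\[
\|w\|^2\lesssim|\Omega|L^{-3},\qquad \|s\|^2+\sigma_-\|p\|^2\lesssim L^{-2}\|w\|^2 .
\]
If $w\not\equiv0$, the second inequality forces $\sigma_-\lesssim L^{-2}$. Recall that $\sigma$ is comparable to $b-b^c$. For bounded $L$, the resulting estimates on $w$ and $b$ hold trivially with a larger constant. Returning to the original unit of length, we have proved our main result.

\begin{teo}\label{main}
Fix all coefficients of \eqref{skt} except $b$, so that \eqref{weak} and \eqref{nondeg} hold, and fix $\kappa>2$. There are constants $\delta,C>0$, depending only on these data, with the following property. Suppose that:
\begin{enumerate}
\item the rectangle satisfies $L\ge1$ and $L_xL_y\le L^\kappa$;
\item $|b-b^c|\le\delta$;
\item $(u,v)$ is a stable classical steady state, and $w=(u-u_0,v-v_0)$ satisfies $\|w\|_\infty\le\delta$.
\end{enumerate}
Then
\[
\|w\|_\infty\le\frac CL,\qquad
\Big(\frac1{|\Omega|}\int_\Omega|w|^2\Big)^{1/2}\le\frac C{L^{3/2}},\qquad
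b-b^c\le\frac C{L^2}.
\]
If $w\not\equiv0$, then also $|b-b^c|\le C/L^2$.
\end{teo}

\subsection{Consequences for the weakly nonlinear patterns}

The patterns of \cite{GLS} have leading term
\[
\epsilon\rho\sum_iA_i\cos(\phi_ix)\cos(\psi_iy),
\]
where $\epsilon$ measures the distance from threshold. By Theorem \ref{main} and Bessel's inequality, a small steady state with these Fourier components can be stable only if $\epsilon\,(\sum_iA_i^2)^{1/2}\lesssim L^{-3/2}$. This holds for any number of modes, with or without resonance, and for either sign of the Landau coefficients.

A steady state on any rectangle also extends, by reflection, to a steady state of the same amplitude on $j\times j$ copies of that rectangle. For large $j$ the new rectangle satisfies the first hypothesis of the theorem, and $C/L$ falls below the amplitude. We record this together with the bound on $b$.

\begin{coro}\label{cor}
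Let the coefficients, $\kappa$, $\delta$ and $C$ be as in Theorem \ref{main}.
\begin{enumerate}
\item Suppose that $L\ge1$, $L_xL_y\le L^\kappa$ and $C/L^2<b-b^c\le\delta$. Then every stable steady state satisfies $\|w\|_\infty>\delta$.
\item Suppose that $|b-b^c|\le\delta$. Then every steady state with $0<\|w\|_\infty\le\delta$, on any rectangle, is unstable on $j\times j$ reflected copies of that rectangle for all large $j$.
\end{enumerate}
\end{coro}

The first part shows that, for any fixed $b$ slightly above $b^c$, stable patterns in large domains have an amplitude bounded below independently of $b-b^c$. In particular, they do not follow the supercritical law $\|w\|_\infty\sim\sqrt{b-b^c}$. This agrees with the $O(1)$ amplitude seen after the cross-roll instability in \cite{GLS}. We have not evaluated $\delta$ and $C$, so we do not claim that the particular rectangle used there lies in the range of the corollary.

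\section{Conclusions}

We have proved that, for generic coefficients, the stable steady states of \eqref{skt} near the Turing threshold fall into two separated classes. Those of the first class have amplitude $O(L^{-1})$, and the nontrivial ones occur only for $|b-b^c|=O(L^{-2})$. Those of the second class have amplitude bounded below, independently of the domain and of the distance from threshold. The cause is the quadratic interaction of almost equilateral triads of wave vectors. Such triads are present in every large rectangle, whether or not it admits exact hexagons.

Several questions remain open. We do not claim that the powers of $L$ are optimal. The theorem does not say whether the dynamics beyond the window settles on a steady pattern or stays time dependent. Finally, the proof uses \eqref{nondeg} twice, in the triad estimate and in \eqref{gauge}, so the parameters at which this condition fails need a separate analysis.

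\end{document}
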